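\documentclass{article}
\usepackage[margin=3.2cm]{geometry}
\usepackage{amsmath,amssymb,amsthm,enumitem}
\usepackage[hidelinks]{hyperref}

\newtheorem{lemma}{Lemma}[section]
\newtheorem{theorem}[lemma]{Theorem}
\theoremstyle{definition}
\newtheorem{defn}[lemma]{Definition}

\renewcommand{\P}{\mathbb{P}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\eps}{\varepsilon}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\Bin}{\mathrm{Bin}}
\newcommand{\phead}[1]{\medskip\noindent\textbf{#1}}

\title{Oriented spanning cycles in random directed graphs:\\ a short proof}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Montgomery proved that, with high probability, the random digraph process contains all oriented spanning cycles once every in- and out-degree is positive, and all but the directed one a step earlier. We give a short, self-contained proof of this theorem and of the stronger results behind it, which also give the sharp threshold for each orientation.
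\end{abstract}

\section{Introduction}

In a random graph, a spanning structure often appears as soon as the last local obstruction to it has gone. For Hamilton cycles, after P\'osa~\cite{Posa} had found the order of the threshold, this was established by Bollob\'as~\cite{Bol} and by Ajtai, Koml\'os and Szemer\'edi~\cite{AKS}. When edges are added in a random order, the graph is likely to become Hamiltonian at the step where its minimum degree reaches 2.

For the directed version of this problem, order the possible directed edges on $[n]=\{1,\ldots,n\}$ uniformly at random, and let $D_i$ consist of the first $i$ of them. This is the \emph{random digraph process}. Frieze~\cite{Frieze} proved that it is likely to gain a directed Hamilton cycle at the step where all in- and out-degrees become positive. Earlier, McDiarmid~\cite{McD} had shown by a coupling that the binomial random digraph $D(n,p)$ is at least as likely to be Hamiltonian as $G(n,p)$.

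The edges of a cycle can be oriented in many other ways. A vertex of an oriented cycle is a \emph{change of direction} if its in-degree or out-degree is 0. Ferber and Long~\cite{FL} conjectured that any given oriented spanning cycle is likely to appear in $D(n,p)$ when $np=\log n+\omega(1)$, and Frieze, P\'erez-Gim\'enez and Pra\l at~\cite{FPP} found the hitting times for periodic orientations. Montgomery~\cite{Mont} proved the conjecture in the following form, which treats all orientations at once.

\begin{theorem}[Montgomery]\label{hit}
In the $n$-vertex random digraph process, let $m_1$ be the last time at which some vertex has in- or out-degree $0$, and let $m_0$ be the first time at which every vertex lies in at least two edges. The following statements hold with high probability.
\begin{enumerate}[label=(\roman*)]
\item The directed cycle is the only $n$-vertex oriented cycle with no copy in $D_{m_1}$.
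\item All $n$-vertex oriented cycles have a copy in $D_{m_1+1}$.
\item All $n$-vertex oriented cycles with between $n^{1/2}\log^3n$ and $n-\log^4n$ changes of direction have a copy in $D_{m_0}$.
\end{enumerate}
\end{theorem}

He also located the sharp threshold of each orientation.

\begin{defn}
For an $n$-vertex oriented cycle $C$ with $\lambda(C)$ changes of direction, put $\lambda^+(C)=\max\{\lambda(C),1\}$ and
\[
p_C=\frac1n\max\Big\{\frac{\log n}{2},\ \log\frac{n}{\lambda^+(C)}\Big\}.
\]
\end{defn}

\begin{theorem}[Montgomery]\label{sharp}
Fix $\eps>0$ and let $p=p(n)$. With high probability, all $n$-vertex oriented cycles $C$ with $p_C\leq(1-\eps)p$ have a copy in $D(n,p)$, while none with $p_C\geq(1+\eps)p$ does.
\end{theorem}

In this paper we give a simpler proof of these theorems, and of the two stronger results from which they are deduced in~\cite{Mont}. The original proof combines McDiarmid's coupling with a union bound over the orientations. It partitions the vertices using the local lemma, covers a set of bad vertices with short paths using a layered decomposition and Hall's theorem, joins these paths using a connecting lemma from~\cite{Trees}, and finishes with P\'osa rotations. To reach the hitting time, it then uses a conditioning argument from~\cite{KLS} and contracts a path through each vertex of low degree.

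We keep the coupling, the union bound and the rotations, and make two changes. First, we list the bad vertices in a degeneracy order, which lets one growing path collect them in turn. This removes the partition and the separate covering argument. Second, we extend the union bound to all the ways of covering the vertices of low degree. This removes the conditioning and the contractions. Beyond the inequalities of Markov and Chebyshev, the only result we quote is that $G(n,p)$ has an isolated vertex with high probability when $np=\log n-\omega(1)$~\cite{ER}.

The closest later work that we know of is by Christoph, Martinsson and Milojevi\'c~\cite{CMM}, who find Hamilton cycles with every colour pattern in a collection of random graphs when $np$ is a large multiple of $\log n$. They too combine the coupling with the Friedman--Pippenger method. Their proof uses a vertex partition, a covering in two stages, and the Hamilton-connectedness of expanders~\cite{DMMPS}, and it does not give sharp thresholds or hitting times.

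Section~\ref{sec:prelim} outlines the argument and states the two stronger results, Theorems~\ref{main} and~\ref{process}. They are proved in Sections~\ref{sec:main} and~\ref{sec:process} respectively, and Section~\ref{sec:process} ends with the deduction of Theorems~\ref{hit} and~\ref{sharp}.

\section{Preliminaries}\label{sec:prelim}

\subsection{Notation}

In a digraph $D$, the out- and in-neighbourhoods of $v$ are $N^+_D(v)$ and $N^-_D(v)$. For $\diamond\in\{+,-\}$, we write $d^\diamond_D(v)=|N^\diamond_D(v)|$ and $d^\diamond_D(v,A)=|N^\diamond_D(v)\cap A|$. A statement containing $\pm$ is asserted for both signs. The \emph{total degree} of $v$ is $d^+_D(v)+d^-_D(v)$. A \emph{port} of $v$ is a pair $(v,\diamond)$, and its degree in $D$ is $d^\diamond_D(v)$. We write $|D|$ and $e(D)$ for the numbers of vertices and edges, and measure the length of a path in edges.

For a graph $G$, $N_G(A)$ is the set of vertices outside $A$ with a neighbour in $A$, and $G^*$ is the digraph containing both orientations of each edge of $G$.

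Logarithms are natural, and $n$ is always assumed to be large. Throughout,
\[
q=\frac{\log n}{2000n},\quad g=(\log n)^{1/3},\quad k=\lfloor(\log n)^{1/4}\rfloor,\quad m=\Big\lceil\frac ng\Big\rceil,\quad \ell=\Big\lceil\frac{10\log n}{\log\log n}\Big\rceil .
\]
We will use without comment that $k=o(g)$, $km=o(n)$, $1/q=o(m)$, $\ell/q=o(n)$ and $qm^2=\omega(n)$.

\subsection{Proof overview}

The framework is that of~\cite{Mont}. We expose a digraph $K$, and show that a few more random edges create any given cycle $C$ with failure probability $O(e^{-2n})$. By McDiarmid's coupling, the new edges can be taken from an undirected random graph $G$ and used in either direction. At this level of probability, $G$ can be guaranteed to expand only outside a \emph{bad} set $B$ of $O(n/\log n)$ vertices. So we need a path which copies part of $C$, covers $B$, and leaves an expander behind in $G$. Rotations then complete the cycle.

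We grow this path with the method of Friedman and Pippenger~\cite{FP}. Each port has a list of permitted neighbours, and we maintain a Hall-type condition which says that the ports we may still need have enough unused vertices in their lists. This condition allows any two ends to be connected. The difficulty is that declaring a bad vertex to be the next target uses that vertex up, which may break the condition.

Our first observation is that the lists can be chosen to prevent this. As $K$ is sparse, $B$ has an order in which each vertex has few earlier neighbours. A bad vertex lists its neighbours in $K$ other than the earlier bad ones, and an ordinary vertex lists its ordinary neighbours in $G$. Then the first uncovered bad vertex is listed only by vertices that we have finished with, so it can be made the next target at no cost. When $B$ is covered, the same Hall-type condition says that the rest of $G$ expands.

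Our second observation concerns the vertices of low degree. There are only $e^{o(n)}$ ways to choose their neighbours and their positions on $C$, so a failure probability of $O(e^{-2n})$ lets us complete \emph{every} suitable choice, whether or not its edges have yet appeared. We do this at one fixed time, before the minimum degree is positive. What happens later in the process is then a deterministic consequence of some first moment estimates.

\subsection{Sparseness and the main technical theorem}

Of the three pseudorandomness conditions in~\cite{Mont}, we need the following one and a weaker form of the minimum degree condition.

\begin{defn}
A digraph $K$ on $[n]$ is \emph{sparse} if $|B|\geq g|A|$ whenever $A,B\subset[n]$ and $\diamond\in\{+,-\}$ satisfy $|A|\leq n\log\log n/\log n$ and $d_K^\diamond(v,B)\geq g^2$ for all $v\in A$.
\end{defn}

\begin{defn}
Let $C$ be an $n$-vertex oriented cycle and $K$ a digraph on $[n]$. A \emph{pinning} of $C$ in $K$ is a bijection $f:Z\to X$, where $Z\subset V(C)$, $X\subset[n]$ and $2\leq|Z|\leq n^{3/4}$, with the following properties.
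\begin{enumerate}[label=\textbf{A\arabic*}]
\item\label{A1} Each of the $|Z|$ paths into which $Z$ divides $C$, called \emph{segments}, has length 1 or at least $\ell$. Some segment has length at least $n/3$.
\item\label{A2} Each $v\in[n]$ has $d^\pm_K(v,[n]\setminus X)\geq2g^2$, unless $v=f(z)$ for a vertex $z$ whose two neighbours on $C$ both lie in $Z$.
\end{enumerate}
We write $F_f$ for the image of $C[Z]$ under $f$. Its edges are not required to lie in $K$.
\end{defn}

\begin{theorem}\label{main}
Let $n$ be sufficiently large, let $K$ be a sparse digraph on $[n]$, and let $f$ be a pinning in $K$ of an $n$-vertex oriented cycle $C$. With probability at least $1-2e^{-2n}$, the map $f$ extends to an embedding of $C$ in $F_f\cup K\cup D(n,2q)$.
\end{theorem}

This contains the main technical theorem of~\cite{Mont} (Theorem 2.3 there). In that theorem $K$ is sparse, every vertex has at least $\log n/500$ in- and out-neighbours outside $X$, and the pinned vertices lie at least $20\log n/\log\log n$ apart on a path of length at most $n/10$. Thus \ref{A1} and \ref{A2} hold and $F_f$ has no edges. (If $|X|<2$, first pin one or two more vertices.)

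From Theorem~\ref{main} we obtain Montgomery's description of the whole process~\cite[Theorem 2.4]{Mont}.

\begin{theorem}\label{process}
In the $n$-vertex random digraph process, let $s_i$ count the vertices of $D_i$ with in- or out-degree $0$, and let $t_i$ count those whose in- and out-degree both equal $1$. With high probability, for every $i$ such that $D_i$ has minimum total degree at least $2$, all $n$-vertex oriented cycles $C$ with
\[
1+(s_i-1)\log n\leq\lambda(C)\leq n-1-(t_i-1)\log n
\]
have a copy in $D_i$.
\end{theorem}

\section{Proof of Theorem~\ref{main}}\label{sec:main}

We state three components in Section~\ref{sec:comp} and assemble them in Section~\ref{sec:assemble}. Their proofs occupy Sections~\ref{sec:couple}--\ref{sec:posa}.

\subsection{Components of the proof}\label{sec:comp}

The first component is McDiarmid's coupling~\cite{McD}, in the form used in~\cite{Mont}.

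\begin{lemma}\label{couple}
Let $D$ be a digraph on $[n]$, and let $\cH$ be a family of oriented spanning cycles on $[n]$. For any $p$, the digraph $D\cup D(n,p)$ is at least as likely as $D\cup G(n,p)^*$ to contain a member of $\cH$.
\end{lemma}

The second is deterministic, and finds the path through the bad vertices.

\begin{defn}
A graph on $[n]$ is \emph{joined} if it has an edge between any two disjoint sets $A,A'$ with $|A||A'|\geq4n/q$. A graph $H$ with $V(H)\subset[n]$ is an \emph{expander} if it is connected and $|N_H(A)|\geq5|A|$ for all $A\subset V(H)$ with $|A|\leq m$.
\end{defn}

\begin{lemma}\label{cover}
Let $K$, $C$ and $f$ be as in Theorem~\ref{main}, and let $G$ be joined. Then $f$ extends to an embedding of a subpath of $C$ in $F_f\cup K\cup G^*$ whose image $F$ has distinct ends $x,y$ and is such that $G-(V(F)\setminus\{x,y\})$ is an expander.
\end{lemma}

The third is the usual rotation argument~\cite{Posa}, with the failure probability recorded as in~\cite{Mont}.

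\begin{lemma}\label{posa}
Let $x,y$ be distinct vertices of an expander $H$, and let $G'=G(n,q)$. With probability at least $1-e^{-2n}$, the graph $H\cup G'[V(H)]$ has a Hamilton path from $x$ to $y$.
\end{lemma}

\subsection{Proof of Theorem~\ref{main} from the components}\label{sec:assemble}

\begin{proof}[Proof of Theorem~\ref{main}]
Let $G$ and $G'$ be independent copies of $G(n,q)$. Their union is a binomial random graph with edge probability at most $2q$. By Lemma~\ref{couple}, applied to the copies of $C$ that extend $f$, it suffices to prove the theorem with $(G\cup G')^*$ in place of $D(n,2q)$.

The probability that $G$ is not joined is at most $4^n(1-q)^{4n/q}\leq e^{-2n}$. If it is joined, take $F,x,y$ from Lemma~\ref{cover}. By Lemma~\ref{posa}, except with probability at most $e^{-2n}$, there is an $x,y$-path in $G\cup G'$ whose interior is $[n]\setminus V(F)$. Its edges are available in both directions, so it can be oriented to complete $F$ to a copy of $C$.
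\end{proof}

\subsection{The coupling}\label{sec:couple}

\begin{proof}[Proof of Lemma~\ref{couple}]
Pass from $G(n,p)^*$ to $D(n,p)$ one pair $\{u,v\}$ at a time, replacing the single coin which decides both $uv$ and $vu$ by two independent coins. Consider one replacement, and condition on all the other pairs. If a member of $\cH$ is already present, or none is present even after adding both $uv$ and $vu$, the replacement has no effect. Otherwise, since no member of $\cH$ uses both edges, one of the two suffices by itself. The probability of success is then exactly $p$ before the replacement and at least $p$ after it.
\end{proof}

\subsection{Ordering the bad vertices}\label{sec:order}

Until the end of Section~\ref{sec:cover}, fix $K$, $C$, $f:Z\to X$ and $G$ as in Lemma~\ref{cover}, and let $D=F_f\cup K\cup G^*$.

Let $B\subset[n]\setminus X$ be a largest set with $|B|\leq3m$ and $|N_{G-X}(B)|\leq4k|B|$, possibly empty, and let $W=[n]\setminus(X\cup B)$. The set $W\setminus N_G(B)$ has $n-o(n)$ vertices and no edge to $B$. As $G$ is joined,
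\begin{equation}\label{eq:B}
|B|\leq8/q.
\end{equation}
If $A\subset W$ and $1\leq|A|\leq2m$, then $|A\cup B|\leq3m$, so the choice of $B$ gives
\[
4k|A\cup B|<|N_{G-X}(A\cup B)|\leq|N_G(A)\cap W|+4k|B|.
\]
Hence
\begin{equation}\label{eq:W}
|N_G(A)\cap W|\geq4k|A|\quad\text{for all $A\subset W$ with $|A|\leq2m$.}
\end{equation}

Each non-empty $B'\subset B$ has a vertex $v$ with $d_K^\pm(v,B')<g^2$, since by \eqref{eq:B} and sparseness at most $2|B'|/g$ of its vertices fail this. Remove such vertices from $B$ one at a time, and number them $b_1,b_2,\ldots$ in the reverse order of removal. Then $d_K^\pm(b_j,\{b_1,\ldots,b_j\})<g^2$ for every $j$. Give each port the \emph{list}
\[
\Gamma(v,\diamond)=
\begin{cases}
N_K^\diamond(v)\setminus X&\text{if }v\in X,\\
N_K^\diamond(v)\setminus(X\cup\{b_1,\ldots,b_j\})&\text{if }v=b_j,\\
N_G(v)\cap W&\text{if }v\in W.
\end{cases}
\]
Note that $\Gamma(v,\diamond)\subset N_D^\diamond(v)$. The purpose of this definition is that
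\begin{equation}\label{eq:order}
\text{$b_j$ can appear only in the lists of vertices in $X\cup\{b_1,\ldots,b_{j-1}\}$.}
\end{equation}
For a set $A$ of ports, let $\Gamma(A)$ be the union of their lists.

\begin{defn}
Let $U\subset[n]$ be a set of \emph{used} vertices, and let $c$ assign a \emph{demand} in $\{0,\ldots,k\}$ to each port. The pair $(U,c)$ is \emph{good} if
\[
\sigma(A):=|\Gamma(A)\setminus U|-\sum_{a\in A}c(a)\geq0
\]
for every set $A$ of at most $2m$ ports.

Let $F\subset D$ be a union of vertex-disjoint oriented paths, where a single vertex counts as a path. Define $c_F(v,\pm)$ to be $k$, $k-1$ or $0$ according as $v\in[n]$ lies in zero, one or two edges of $F$. We call $F$ \emph{good} if $(V(F),c_F)$ is good.
\end{defn}

Lowering demands preserves goodness. Also, it is enough to check goodness on sets of ports with positive demand, since adding a port of demand 0 to $A$ cannot decrease $\sigma(A)$.

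\begin{lemma}\label{start}
$F_f$ is good.
\end{lemma}

\begin{proof}
Let $A$ be a set of at most $2m$ ports with positive demand. No list meets $X$, so it suffices to show that $|\Gamma(A)|\geq k|A|$. Some $|A|/4$ or more of these ports share a sign and have their vertices either all in $W$ or all in $X\cup B$. In the first case we apply \eqref{eq:W}. In the second, each of their lists has at least $g^2$ vertices, by \ref{A2} and the choice of the order. Since $|X\cup B|=O(n/\log n)$, sparseness gives $|\Gamma(A)|\geq g|A|/4\geq k|A|$.
\end{proof}

\subsection{Extension and connection}

The next lemma is the extension step of Friedman and Pippenger~\cite{FP} (see also Haxell~\cite{Hax}), together with Johannsen's observation that the step can be undone. Their use for connecting vertices is due to Glebov, Johannsen and Krivelevich~\cite{Glebov}, and was developed in~\cite{Trees,DKN}. Our ports play the role of the vertex--colour pairs in~\cite{CMM}. We write $1_a$ for the indicator function of the port $a$.

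\begin{lemma}\label{extend}
Let $(U,c)$ be good and let $a$ be a port.
\begin{enumerate}[label=(\roman*)]
\item If $|U|\leq3n/4$ and $c(a)>0$, then $(U\cup\{y\},c-1_a)$ is good for some $y\in\Gamma(a)\setminus U$.
\item If $c(a)<k$, then $(U\setminus\{y\},c+1_a)$ is good for every $y\in\Gamma(a)\cap U$.
\end{enumerate}
\end{lemma}

\begin{proof}
In (ii), the demand of $A$ rises only if $a\in A$, and then $\Gamma(A)\setminus U$ gains $y$.

For (i), call a set $A$ of ports \emph{tight} if $|A|\leq2m$ and $\sigma(A)=0$. We first show that tight sets have fewer than $m$ ports. Suppose $m\leq|A|\leq2m$. As $|X\cup B|=o(m)$, there is a set $S\subset W$ of $\lceil m/3\rceil$ vertices which each have a port in $A$. As $G$ is joined, at most $|S|+12n/(qm)=o(n)$ vertices lie outside $N_G(S)$. Therefore $|\Gamma(A)|\geq|N_G(S)\cap W|=n-o(n)$, and $\sigma(A)\geq n/4-o(n)-2km>0$.

The function $\sigma$ is submodular, because $A\mapsto|\Gamma(A)\setminus U|$ is. If $A$ and $A'$ are tight, then $|A\cup A'|\leq2m$ and
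\[
0\leq\sigma(A\cup A')\leq\sigma(A)+\sigma(A')-\sigma(A\cap A')\leq0,
\]
so $A\cup A'$ is tight. Thus the union $T$ of all tight sets not containing $a$ is tight (and possibly empty). As $|T\cup\{a\}|\leq m$,
\[
0\leq\sigma(T\cup\{a\})=|\Gamma(a)\setminus(U\cup\Gamma(T))|-c(a),
\]
and we can choose $y\in\Gamma(a)\setminus(U\cup\Gamma(T))$.

On passing to $(U\cup\{y\},c-1_a)$, the value of $\sigma(A)$ falls by at most 1, and it falls only if $a\notin A$ and $y\in\Gamma(A)$. No such set is tight, by the choice of $y$.
\end{proof}

\begin{lemma}\label{connect}
Let $F$ be good, and let $x,y$ be ends of different paths of $F$. Let $Q$ be an oriented path of length $L\geq\ell$ with a specified first vertex, and suppose $|F|+L\leq0.7n$. Then $D$ has a copy $Q'$ of $Q$ from $x$ to $y$, with interior outside $V(F)$, such that $F\cup Q'$ is good.
\end{lemma}

\begin{proof}
Let $h=\lceil\log m/\log k\rceil$. Then $m\leq k^h\leq km$ and $2h+3=(8+o(1))\log n/\log\log n\leq L$. Starting from $(V(F),c_F)$, we grow two disjoint trees.
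\begin{itemize}
\item The tree rooted at $x$ is a path of length $L-2h-2$ followed by a complete $k$-ary tree of depth $h$. Each path from $x$ to a leaf copies the first $L-h-2$ edges of $Q$.
\item The tree rooted at $y$ is one edge followed by a complete $k$-ary tree of depth $h$. Each path from a leaf to $y$ copies the last $h+1$ edges of $Q$.
\end{itemize}
To give a vertex $v$ a child in $N_D^\diamond(v)$, apply Lemma~\ref{extend}(i) with $a=(v,\diamond)$. The demands suffice, as $x$ and $y$ each receive one child and each new vertex starts with demand $k$ at both ports. At most $|F|+L+4km\leq3n/4$ vertices are ever used.

Each tree has $k^h\geq m$ leaves, and $m^2\geq4n/q$, so $G$ has an edge between a leaf of one and a leaf of the other. Both orientations of this edge are in $D$, so it completes a copy $Q'$ of $Q$. Now use Lemma~\ref{extend}(ii) to undo the addition of each tree vertex outside $Q'$, removing children before parents. This leaves a good pair $(V(F\cup Q'),c)$, in which $c$ agrees with $c_F$ outside $Q'$ and is at most 1 smaller at the ports of $x$ and $y$. Hence $c\geq c_{F\cup Q'}$.
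\end{proof}

\subsection{Collecting the bad vertices}\label{sec:cover}

\begin{proof}[Proof of Lemma~\ref{cover}]
Let $P$ be the path left when the interior of a longest segment is deleted from $C$. By \ref{A1}, $P$ contains $C[Z]$ and $2\leq|P|\leq2n/3+1$. Start from $F_f$, which is good by Lemma~\ref{start}, and apply Lemma~\ref{connect} to each segment in $P$ of length at least $\ell$. This extends $f$ to an embedding of $P$ with a good image $F$.

We now lengthen $F$ by the following two rules for as long as one applies, always copying the next edges of $C$.
\begin{enumerate}[label=\textbf{B\arabic*}]
\item\label{B1} If an end of $F$ is outside $W$, add one edge at that end using Lemma~\ref{extend}(i).
\item\label{B2} If both ends are in $W$ and $B\not\subset V(F)$, let $j$ be least with $b_j\notin V(F)$. Add $b_j$ to $F$ as an isolated vertex, and use Lemma~\ref{connect} to join an end of the path to $b_j$ by a path of length $\ell$.
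\end{enumerate}
Rule \ref{B1} keeps $F$ good by Lemma~\ref{extend}(i). In \ref{B2}, every vertex of $X\cup\{b_1,\ldots,b_{j-1}\}$ is in the interior of $F$, and so has demand 0. By \eqref{eq:order}, no port with positive demand lists $b_j$. Therefore $F$ is still good after $b_j$ is added, as Lemma~\ref{connect} requires.

Each use of \ref{B1} moves a vertex of $B$, or one of the two original ends, into the interior of $F$. Each use of \ref{B2} covers a new vertex of $B$. By \eqref{eq:B}, the rules add at most $(\ell+1)|B|+2=o(n)$ vertices in total. So the size conditions in Lemmas~\ref{extend} and~\ref{connect} always hold, and we finish with a good path $F$ which contains $X\cup B$ and has ends $x,y\in W$.

Let $H=G-(V(F)\setminus\{x,y\})$, so that $V(H)\subset W$. For $A\subset V(H)$ with $|A|\leq m$, goodness applied to $A\times\{+\}$ gives $|N_H(A)|\geq(k-1)|A|-|A|\geq5|A|$. In particular, every component of $H$ has more than $m$ vertices. As $G$ is joined, $H$ is connected.
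\end{proof}

\subsection{Rotations}\label{sec:posa}

\begin{proof}[Proof of Lemma~\ref{posa}]
Add the edge $xy$ to $H$. It suffices to find a Hamilton cycle through $xy$. Let $H'\supset H$ be a graph on $V(H)$ with no such cycle. Call a pair of vertices a \emph{booster} if adding it to $H'$ creates such a cycle or increases the greatest length of a path through $xy$. We claim that there are at least $m^2/2$ boosters.

The ends of any longest path through $xy$ form a booster. Indeed, joining them creates a cycle through $xy$. If this cycle is not spanning, then by connectivity one of its vertices has a neighbour outside it, and we obtain a longer path by opening the cycle there at an edge other than $xy$.

Let $Q$ be a longest path through $xy$, and fix an end $u$. Given any longest path $u\ldots ww'\ldots v$ through $xy$ with $wv\in E(H')$ and $w\notin\{x,y\}$, a \emph{rotation with pivot $w$} replaces $ww'$ by $wv$. The result is a longest path through $xy$ with ends $u$ and $w'$. (We allow $w'=v$.) Let $R$ be the set of ends, other than $u$, of the paths obtained from $Q$ by zero or more rotations.

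Suppose $w\in N_{H'}(R)\setminus\{x,y\}$. By maximality, $w$ lies on each of these paths whose end it is adjacent to, so some sequence of rotations uses $w$ as a pivot. As $w\notin R$, the edges at $w$ are unchanged until it is first used as a pivot, and this use puts a neighbour of $w$ on $Q$ into $R$. Hence $|N_{H'}(R)|\leq2|R|+2<5|R|$, and so $|R|>m$. Repeating the argument with each $v\in R$ as the fixed end of a longest path shows that each $v\in R$ is in more than $m$ boosters. This proves the claim.

We may couple $G'$ to contain the union of $M=\lfloor qm^2\rfloor=\omega(n)$ independent copies of $G(n,1/m^2)$. Add their edges inside $V(H)$ to $H$ in $M$ rounds. Call a round successful if the required cycle already exists or the round adds a booster. Whatever happened earlier, a round succeeds with probability at least $1-e^{-1/2}>1/3$, and $n$ successes guarantee the cycle. The probability of failure is therefore at most
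\[
\P(\Bin(M,1/3)<n)\leq2^n\,\E\,2^{-\Bin(M,1/3)}=2^n(5/6)^M\leq e^{-2n}.\qedhere
\]
\end{proof}

\section{Proof of Theorem~\ref{process}}\label{sec:process}

It remains to find a pinning which covers the vertices of low degree. The intermediate time $p_2$, the sliding path in Lemma~\ref{choose} and the two cases in Section~\ref{sec:deduce} are adapted from~\cite{Mont}.

\subsection{Likely properties of the process}

Give the possible edges independent uniform labels in $[0,1]$, and let $K(p)$ consist of those with label at most $p$. Then $K(p)$ is distributed as $D(n,p)$, and it runs through the random digraph process as $p$ increases. Let $K_j=K(p_j)$, where
\[
p_0=\frac{0.45\log n}{n},\quad p_1=\frac{2\log n-\log\log n}{4n},\quad p_2=\frac{0.7\log n}{n},\quad p_3=\frac{2\log n}{n}.
\]
A port is \emph{low} if its degree in $K_0$ is at most $3g^2$, and \emph{very low} if this is still true in $K_2$. Let $Y$ be the set of vertices with a low port. The \emph{ball} of $v$ consists of the vertices within distance 2 of $v$ in the underlying graph of $K_3$, together with their ports.

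\begin{lemma}\label{props}
The following hold with high probability.
\begin{enumerate}[label=\textup{\textbf{C\arabic*}}]
\item\label{C1} $K_0$ is sparse.
\item\label{C2} $|Y|\leq n^{0.6}$, and no vertex of $Y$ is joined to another vertex in both directions in $K_3$.
\item\label{C3} No ball has three low ports, and at most $n^{0.2}$ vertices have two low ports in their ball.
\item\label{C4} No ball has both a very low port and another low port.
\item\label{C5} $K_1$ has an isolated vertex, $K_2$ has more than $n^{0.2}$ vertices of in-degree $0$, and all in- and out-degrees in $K_3$ are at least $2$.
\item\label{C6} $K_1$ has at most $n^{1/2}\log n$ vertices with in- or out-degree $0$, and at most $\log^3n$ vertices with total degree at most $2$.
\end{enumerate}
\end{lemma}

\begin{proof}
\ref{C1}: If sparseness fails for a set $A$ of size $a\geq1$, then there is a set $B$ of size $b=\lfloor ga\rfloor$ with at least $ag^2$ edges from $A$ to $B$, or from $B$ to $A$. Put $\alpha=a/n\leq\log\log n/\log n$, and note that $e\alpha g^2\leq\alpha^{1/4}$. For given $a$, the probability that such sets exist is at most
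\[
2\binom na\binom nb\Big(\frac{ebp_0}{g^2}\Big)^{ag^2}\leq2\Big(\frac e\alpha\Big)^{2ag}(e\alpha g^2)^{ag^2}\leq2\alpha^{ag^2/4-4ag}\leq2\Big(\frac{\log\log n}{\log n}\Big)^a .
\]
The sum over $a$ is $o(1)$.

\smallskip\noindent\ref{C2}--\ref{C4}: If $np=\gamma\log n$ for a fixed $\gamma>0$, then
\begin{equation}\label{eq:tail}
\P(\Bin(n-O(1),p)\leq3g^2)\leq(3g^2+1)(np)^{3g^2}(1-p)^{n-O(g^2)}=n^{-\gamma+o(1)}.
\end{equation}
Let $J$ be a fixed digraph with $i+j$ distinct marked ports. The expected number of embeddings of $J$ in $K_3$ which make the first $i$ of these ports low and the other $j$ very low is at most
\begin{equation}\label{eq:count}
n^{|J|-e(J)-0.45i-0.7j+o(1)}.
\end{equation}
To see this, fix the images of the vertices, and at each marked port count only the neighbours outside the image. These counts are independent of each other and of the edges inside the image, and \eqref{eq:tail} applies to each.

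For \ref{C2}, take $(i,j)=(1,0)$, and let $J$ be a single vertex or a pair of opposite edges. The exponents in \eqref{eq:count} are $0.55$ and $-0.45$, up to $o(1)$. Next, any two or three ports in a ball lie with its centre on a tree $J$ with at most 7 vertices. For $(i,j)=(3,0)$, $(2,0)$ and $(1,1)$, the exponents are $-0.35$, $0.1$ and $-0.15$. Markov's inequality now gives \ref{C2}--\ref{C4}.

\smallskip\noindent\ref{C5}: The underlying graph of $K_1$ is $G(n,2p_1-p_1^2)$, and $2np_1=\log n-\omega(1)$, so it is likely to have an isolated vertex. The number of vertices of in-degree 0 in $K_2$ is binomial with mean $n^{0.3-o(1)}$, so Chebyshev's inequality applies. The claim for $K_3$ follows from \eqref{eq:tail} and a union bound.

\smallskip\noindent\ref{C6}: The two expectations are $O(ne^{-np_1})=O(n^{1/2}\log^{1/4}n)$ and $O(ne^{-2np_1}\log^2n)=O(\log^{5/2}n)$, so Markov's inequality applies.
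\end{proof}

\subsection{Choosing positions on the cycle}

\begin{lemma}\label{choose}
Suppose $\mu\leq n/2$ vertices of an $n$-vertex cycle are red and the rest are blue. Let $r,r'\geq0$ be integers with $r+r'\leq n^{0.6}$ and $\mu>\frac12(r-1)\log n$. Then there is a subpath with $\lceil n/2\rceil$ vertices on which we can choose $r$ red and $r'$ blue vertices, any two at least $\ell+2$ apart along it.
\end{lemma}

\begin{proof}
Slide a subpath with $w=\lceil n/2\rceil$ vertices around the cycle. Its number of red vertices changes by at most 1 at each step and has average $\mu w/n$, so in some position it equals $\lceil\mu w/n\rceil$. If $r\geq1$, this number is at least $\mu/2>(r-1)(\ell+2)$, and we obtain $r$ suitable red vertices by taking every $(\ell+2)$th one, starting with the first. The subpath also has at least $w/2-1$ blue vertices. Each chosen vertex rules out at most $2\ell+3$ vertices, so the blue ones can be chosen greedily.
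\end{proof}

\subsection{Proof of Theorem~\ref{process} from Theorem~\ref{main}}\label{sec:deduce}

\begin{proof}[Proof of Theorem~\ref{process}]
Given $K_0$, the digraph $K_1$ is distributed as $K_0\cup D(n,p')$, where $p'=(p_1-p_0)/(1-p_0)\geq2q$. There are $2^n$ orientations of a fixed $n$-vertex cycle, and each has at most $(n^2)^{n^{3/4}}=e^{o(n)}$ pinnings in $K_0$. By \ref{C1}, Theorem~\ref{main} and a union bound, the following holds with high probability.
\begin{enumerate}[label=\textbf{C\arabic*},start=7]
\item\label{C7} For every $n$-vertex oriented cycle $C$ and every pinning $f$ of $C$ in $K_0$, there is a copy of $C$ in $F_f\cup K_1$.
\end{enumerate}
The rest of the proof is deterministic, assuming \ref{C2}--\ref{C5} and \ref{C7}.

We need only consider $D_i=K(p)$ with $p_1\leq p\leq p_3$. Indeed, by \ref{C5}, each earlier digraph has an isolated vertex, while the conclusion for $K_3$ is that it contains all $n$-vertex oriented cycles. Fix such a $D_i$ with minimum total degree at least 2, and a cycle $C$ as in the theorem, so that
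\begin{equation}\label{eq:lambda}
\lambda(C)>(s_i-1)\log n\quad\text{and}\quad n-\lambda(C)>(t_i-1)\log n.
\end{equation}
By \ref{C7}, it suffices to find a pinning $f$ of $C$ in $K_0$ with $F_f\subset D_i$.

A vertex of an oriented cycle, or an interior vertex of an oriented path, has one of two \emph{types}. It is \emph{straight} if it has in- and out-degree 1, and a \emph{turn} otherwise. Call $v\in Y$ \emph{crowded} if its ball contains another vertex of $Y$. By \ref{C3}, there are at most $n^{0.2}$ crowded vertices, and each has exactly one low port and exactly one other vertex of $Y$ in its ball. By \ref{C4}, a crowded vertex has no very low port.

\phead{Assign types to $Y$.} We declare one type to be red, so that $\mu\leq n/2$ vertices of $C$ are red, and let $r$ be the number of vertices of $Y$ assigned that type.

\emph{Case I: $\lambda(C)\geq n/2$.} Make $v\in Y$ straight if $d^+_{D_i}(v)=d^-_{D_i}(v)=1$, and a turn otherwise. Straight vertices are red, so $\mu=n-\lambda(C)$ and $r=t_i$.

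\emph{Case II: $\lambda(C)<n/2$.} Make $v\in Y$ a turn if it has in- or out-degree 0 in $D_i$, or if it is crowded and $p<p_2$. Otherwise make it straight. Turns are red, so $\mu=\lambda(C)$. If $p\geq p_2$, then $r=s_i$. If $p<p_2$, then $s_i>n^{0.2}$ by \ref{C5}, so $r\leq2s_i-1$.

In both cases $\mu>\frac12(r-1)\log n$. This is trivial when $r=0$, and otherwise follows from \eqref{eq:lambda}.

\phead{Choose neighbours for $Y$.} We find disjoint oriented paths $Q_v\subset D_i$ of length 2, for $v\in Y$, such that $v$ is the midpoint of $Q_v$ and has its assigned type there. Two such paths can meet only if each midpoint is in the ball of the other.

If $v$ is not crowded, then any such path will do. Since $v$ has total degree at least 2, the assignment ensures that it has two edges giving its type. By \ref{C2}, they lead to different vertices.

If $v$ is crowded, then one of its ports has degree more than $3g^2$ in $D_i$. If in addition $v$ is straight, then we are in Case II with $p\geq p_2$, so both its ports do. In either case, we can choose $Q_v$ to avoid the other vertex $v'\in Y$ in its ball, and to avoid $Q_{v'}$ if this has already been chosen.

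\phead{Define the pinning.} Apply Lemma~\ref{choose} with $r'=|Y|-r$. It gives, for each $v\in Y$, a vertex $z_v$ of $C$ with the type assigned to $v$. Let $f$ map the subpath of length 2 centred at $z_v$ isomorphically onto $Q_v$. Then $F_f=\bigcup_{v\in Y}Q_v\subset D_i$. Its vertex set $X$ satisfies $3\leq|X|\leq3n^{0.6}$, by \ref{C5} and \ref{C2}. The vertices $z_v$ are at least $\ell+2$ apart on a path with $\lceil n/2\rceil$ vertices, so \ref{A1} holds.

The vertices of $Y$ are exempt from \ref{A2}. If $u\notin Y$ has a neighbour on $Q_v$ in $K_0$, then $v$ is in the ball of $u$. By \ref{C3}, $u$ therefore has at most 6 neighbours in $X$, and $d_{K_0}^\pm(u,[n]\setminus X)\geq3g^2-6\geq2g^2$. Thus $f$ is a pinning, as required.
\end{proof}

\subsection{Proof of Theorem~\ref{hit}}

\begin{proof}[Proof of Theorem~\ref{hit}]
Assume the conclusions of Theorem~\ref{process} and Lemma~\ref{props}. By \ref{C5}, we have $K_2\subset D_{m_1}\subset D_{m_1+1}\subset K_3$. By \ref{C4}, no vertex has two very low ports, so all total degrees in $K_2$ exceed 2 and $t_{m_1}=t_{m_1+1}=0$. Each vertex counted by $s_{m_1}$ has a very low port and lies in the edge added at time $m_1+1$. Hence $s_{m_1}=1$, again by \ref{C4}, while $s_{m_1+1}=0$. Theorem~\ref{process} now gives (ii), and shows that $D_{m_1}$ contains every $n$-vertex oriented cycle with a change of direction. As $s_{m_1}>0$, it does not contain the directed one, and (i) follows.

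For (iii), \ref{C5} gives $K_1\subset D_{m_0}$. By \ref{C6}, we have $s_{m_0}\leq n^{1/2}\log n$ and $t_{m_0}\leq\log^3n$, so Theorem~\ref{process} applies to all the cycles in (iii).
\end{proof}

\subsection{Proof of Theorem~\ref{sharp}}

\begin{proof}[Proof of Theorem~\ref{sharp}]
We may assume that $\eps<1$. Take $D(n,p)=K(p)$, which is a member of the process, and let $s$ count its vertices with in- or out-degree 0.

The first assertion is vacuous unless $(1-\eps)np\geq\frac12\log n$. In that case the expected number of vertices with total degree at most 2 is at most $n^{1-1/(1-\eps)+o(1)}$, so with high probability there are none. Also $\E s\leq6ne^{-np}$, so Markov's inequality gives $s\log n<ne^{-(1-\eps)np}$ with high probability. Every $C$ with $p_C\leq(1-\eps)p$ then has $\lambda^+(C)\geq ne^{-(1-\eps)np}>s\log n$, and hence $\lambda(C)\geq s\log n$. Theorem~\ref{process} supplies copies of all these cycles.

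The second assertion is vacuous if $(1+\eps)np>\log n$. If $(1+\eps)np\leq\frac12\log n$, then $p\leq p_1$, and it follows from the isolated vertex in \ref{C5}. In the remaining range, put $x=ne^{-(1+\eps)np}\geq1$. Every $C$ with $p_C\geq(1+\eps)p$ has $\lambda(C)\leq x$. The number of vertices of in-degree 0 is binomial with mean $(1+o(1))ne^{-np}=\omega(x)$, so it exceeds $x$ with high probability. Each such vertex is a change of direction on every oriented spanning cycle of $D(n,p)$, so none of these cycles $C$ has a copy.
\end{proof}

\end{document}
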